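\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb C)}
\newcommand{\Xu}{X_{\mathrm{unip}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lam}{\mathcal L}
\newcommand{\m}{\mathbf m}
\newcommand{\bk}{\mathbf k}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Cauchy estimates in the lamination basis]
{Cauchy estimates in the lamination basis and\\ a short proof of the Basok--Chelkak theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basok and Chelkak proved that every invariant entire function on the variety of locally unipotent $\SL$-representations of a punctured disc has a unique expansion in the lamination basis, with coefficients that decay super-exponentially and are controlled by the values of the function on compact sets. Their theorem turns the convergence of double-dimer topological correlators into the convergence of probabilities of cylindrical events.

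We give a short elementary proof. We restrict the function to an explicit torus of representations and imitate Cauchy's estimate, dividing by a bracelet function instead of a monomial. The argument needs no Peter--Weyl theory, no positivity in skein algebras, no Ohsawa--Takegoshi extension and no Nullstellensatz.
\end{abstract}

\maketitle

\section{Introduction and main results}

The loops of the double-dimer model can be studied by weighting each loop with the trace of an $\SL$ monodromy along it. Kenyon~\cite{Kenyon} introduced these observables, and Dub\'edat~\cite{Dubedat} identified their scaling limit for locally unipotent monodromies. To recover the law of the loops, one has to extract from such an observable the probability of each homotopy type. This was done by Basok and Chelkak~\cite{BC}. Together with a crossing estimate of Bai and Wan~\cite{BW}, their result shows that these probabilities converge to those of the nested CLE(4). Recent preprints~\cite{OpenAI,Li-aztec,Li-isoradial} treat the convergence of the loops as curves, and the estimate of~\cite{BC} is still used to identify the limit; see~\cite[Section~1.7]{Li-isoradial}. The purpose of this note is to give a simple proof of the main theorem of~\cite{BC}.

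Let $\Omega\subset\C$ be a simply connected domain, let $\lambda_1,\dots,\lambda_n\in\Omega$ be distinct points, $n\ge2$, and put $\Sigma:=\Omega\setminus\{\lambda_1,\dots,\lambda_n\}$. A \emph{lamination} is a homotopy class of finite families of disjoint simple unoriented loops in~$\Sigma$. It is \emph{macroscopic} if every loop encloses two or more punctures. We write $\Lam$ for the set of macroscopic laminations, the empty one included. Fix a triangulation of $\Sigma$ with vertices at $\lambda_1,\dots,\lambda_n$ and $\partial\Omega$. The \emph{complexity} $|\Gamma|$ is the least number of crossings of its edges by loops homotopic to those of~$\Gamma$.

Let $\Xu$ be the variety of homomorphisms $\rho:\pi_1(\Sigma)\to\SL$ having trace~$2$ on a small loop around each puncture. As in~\cite{BC}, a function on $\Xu$ is \emph{entire} if it is continuous everywhere and holomorphic at the regular points. It is \emph{invariant} if it takes equal values at conjugate representations. The basic examples are
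\[
f_\Gamma(\rho):=\prod\nolimits_{\gamma\in\Gamma}\Tr\rho(\gamma),\qquad \Gamma\in\Lam .
\]

\begin{theorem}[{cf.~\cite[Theorem~1.4]{BC}}]\label{thm:main}
For every invariant entire function $f$ on $\Xu$ there is exactly one family $(p_\Gamma)_{\Gamma\in\Lam}$ such that $|\Gamma|^{-1}\log|p_\Gamma|\to-\infty$ as $|\Gamma|\to\infty$ and
\begin{equation}\label{eq:expansion}
f(\rho)=\sum\nolimits_{\Gamma\in\Lam}p_\Gamma f_\Gamma(\rho),\qquad\rho\in\Xu .
\end{equation}
The series converges absolutely and uniformly on compact sets. For every $R>0$ there is a compact set $K_R\subset\Xu$, independent of $f$, such that
\begin{equation}\label{eq:main}
\sum\nolimits_{\Gamma\in\Lam}|p_\Gamma|\,R^{|\Gamma|}\ \le\ 2\,\|f\|_{L^\infty(K_R)} .
\end{equation}
\end{theorem}

In particular, the bound $|p_\Gamma|\le C_RR^{-|\Gamma|}\|f\|_{L^\infty(K_R)}$ stated in~\cite{BC} holds with $C_R=2$. Our set $K_R$ is the image of an explicit $2n$-dimensional torus. Functions defined only on a bounded part of $\Xu$ are discussed in Remark~\ref{rem:local}.

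We recall how the theorem is applied. Take the double-dimer loops on a Temperleyan approximation of $\Omega$ with mesh~$\delta$, and let $P^\delta_\Gamma$ be the probability that those enclosing at least two punctures form~$\Gamma$. Put $p^\delta_\Gamma:=2^{-\#\mathrm{loops}(\Gamma)}P^\delta_\Gamma$. Dub\'edat's theorem, in the form given in~\cite[Theorem~1.3]{BC}, says that the topological correlators $\tau^\delta:=\sum_\Gamma p^\delta_\Gamma f_\Gamma$ converge, uniformly on compact subsets of $\Xu$, to an isomonodromic tau-function~$\tau$. Let $p^{\mathrm{iso}}_\Gamma$ be the coefficients of~$\tau$.

\begin{cor}[{\cite[Corollary~1.6]{BC}}]
For every $R>0$, one has $\sum_\Gamma|p^\delta_\Gamma-p^{\mathrm{iso}}_\Gamma|R^{|\Gamma|}\to0$ as $\delta\to0$.
\end{cor}

\begin{proof}
Apply \eqref{eq:main} to $f=\tau^\delta-\tau$.
\end{proof}

The original proof of Theorem~\ref{thm:main}, the only one known to us, first extends $f$ from $\Xu$ to an ambient space by an Ohsawa--Takegoshi type theorem. The extension is expanded in a Peter--Weyl basis, whose norms have to be bounded from below. The Fock--Goncharov change of basis~\cite{FG} is then estimated by means of shear coordinates and D.~Thurston's positivity theorem~\cite{DThurston}, and uniqueness is derived from an analytic Nullstellensatz. We use none of these steps. Existence, uniqueness and \eqref{eq:main} all come from one inequality, Proposition~\ref{prop:ratio}. Even the linear independence of the functions $f_\Gamma$ is obtained rather than assumed.

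\section{A one-variable toy example and the plan of the proof}

This section is informal, and nothing later depends on it. For $n=2$ the functions $f_\Gamma$ are the powers of a single trace $z$, so \eqref{eq:main} is a matter of Cauchy's estimate; see~\cite[Section~2]{BC}. For larger $n$ they become, in suitable coordinates, polynomials with distinct leading monomials. As a model, consider monic polynomials $b_k(z)$ of degrees $k=0,1,2,\dots$. An exponential bound on their coefficients does not make expansions in the $b_k$ unique: the example $b_k=z^k-2^kz^{k-1}$ is given in~\cite{BC}. Suppose instead that we can bound their \emph{ratios}:
\begin{equation}\label{eq:toy}
|b_l(z)/b_k(z)|\le M^{|l-k|}\,|z|^{l-k}\qquad\text{for }|z|\ge r_0 .
\end{equation}
The mean value $\langle b_l/b_k\rangle$ over the circle $|z|=r$ does not depend on $r\ge r_0$. It equals $1$ if $l=k$, vanishes if $l<k$ (let $r\to\infty$), and is at most $(Mr_0)^{l-k}$ in modulus if $l>k$ (take $r=r_0$). Given a finite sum $f=\sum q_lb_l$ and a large $Q$, choose $k$ that maximizes $|q_k|Q^k$. Then $q_k$ is the dominant term of $\langle f/b_k\rangle$. Computing the same mean on the circle $|z|=MQ$ bounds $|q_k|Q^k$, and hence every $|q_l|Q^l$, in terms of the maximum of $|f|$ on that circle.

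To prove an analogue of \eqref{eq:toy} for laminations we proceed as follows.

-- We take unipotent monodromies with large entries. Each loop $\gamma$ then has a large eigenvalue $\mu_\gamma$, and the leading monomial of $\prod_{\gamma\in\Gamma}\mu_\gamma$ determines~$\Gamma$. This is a unipotent counterpart of the highest term property in shear coordinates~\cite[Section~12]{FG}.

-- The logarithm of the correction to this monomial is a rapidly converging combination of the numbers of occurrences of finite words along~$\Gamma$. Because the loops are simple and disjoint, these numbers are Lipschitz functions of the exponents of the monomial. This is the mechanism behind the Lipschitz regularity of the length of measured laminations, which goes back to W.~Thurston~\cite{WThurston} and Bonahon~\cite{Bonahon}; see also~\cite{BS}. The expansion in words is a standard device of symbolic dynamics~\cite{Bowen}.

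-- For $k$ parallel loops, $(\mu+\mu^{-1})^k$ differs from $\mu^k$ by a factor exponential in $k$, whereas $\mu^k+\mu^{-k}$ differs from it by a bounded factor. We therefore work with the \emph{bracelets} of~\cite{FG,DThurston} and return to the functions $f_\Gamma$ through Chebyshev polynomials. The same passage is made in~\cite[Section~4]{BC}, where bracelets are used, on Fock's advice, for their positivity.

What we add to these known ideas is the bound on ratios and its use in Cauchy's estimate. Section~\ref{sec:prelim} contains the combinatorics of laminations, Section~\ref{sec:ratio} proves the bound on ratios, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\section{Preliminaries on laminations and words}\label{sec:prelim}

Only the topology of $\Sigma$ matters, so we take $\Omega=\mathbb R^2$ and $\lambda_i=(i,0)$. The $i$-th \emph{cut} is the vertical ray going down from~$\lambda_i$. The group $\pi_1(\Sigma)$ is freely generated by $a_1,\dots,a_n$, where $a_i$ crosses the $i$-th cut once, from left to right, and meets no other cut. A point of $\Xu$ is thus an arbitrary $n$-tuple of nilpotent matrices $\rho(a_i)-\Id$.

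We call $a_i$ and $a_i^{-1}$ \emph{letters} of \emph{index}~$i$. The successive crossings of the cuts by an oriented loop spell a cyclic word, which represents its conjugacy class. A word is \emph{admissible} if neighbouring letters always have different indices. For an integer vector $\bk$ we write $|\bk|:=\sum_j|k_j|$.

\subsection{Encoding macroscopic laminations by multi-indices}
For each $\Gamma\in\Lam$, fix a drawing by disjoint simple loops which crosses the cuts transversally and as few times as possible. Let $d_i$ be the number of crossings of the $i$-th cut, and put $d:=d_1+\dots+d_n$ and $D_i:=2(d_1+\dots+d_i)$.

Slitting the plane along the cuts produces a topological disc, in which $\Gamma$ becomes a family of $d$ disjoint arcs. Number their endpoints $1,\dots,2d$ along the boundary: up the left side of the first cut, down its right side, up the left side of the second cut, and so on. The endpoints on the $i$-th cut form the \emph{block} $D_{i-1}<x\le D_i$. We \emph{label} its first $d_i$ points by $a_i$ and its last $d_i$ points by~$a_i^{-1}$.

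Two involutions act on the endpoints. Stepping across a cut is the reflection
\begin{equation}\label{eq:sigma}
\sigma(x)=D_{i-1}+D_i+1-x\qquad\text{on the $i$-th block},
\end{equation}
and following an arc is a non-crossing pairing~$\pi$. Call $x$ \emph{opening} if $\pi(x)>x$ and \emph{closing} otherwise. Let $c_i$ be the number of closing points in the $i$-th block, and set
\[
\m(\Gamma):=(d_1,\dots,d_n,e_1,\dots,e_n)\in\Z_{\ge0}^{2n},\qquad e_i:=c_i+\dots+c_n .
\]

\begin{lemma}\label{lem:coding}
(i) The two ends of an arc lie in different blocks. In other words, the loops of $\Gamma$ spell admissible cyclic words.

\noindent (ii) The map $\Gamma\mapsto\m(\Gamma)$ is injective on $\Lam$.

\noindent (iii) There is $\kappa\ge1$ such that $\kappa^{-1}|\m(\Gamma)|\le|\Gamma|\le\kappa|\m(\Gamma)|$ for all $\Gamma\in\Lam$.
\end{lemma}

\begin{proof}
(i) Otherwise, since $\pi$ is non-crossing, some arc joins two consecutive points of a block. If they lie on opposite sides of the cut, they are exchanged by $\sigma$, and the arc closes up into a loop around a single puncture. If they lie on the same side, pushing the arc across the cut removes two crossings. Both cases are excluded.

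(ii) By (i), the closing points of a block precede its opening points, as otherwise two arcs would cross. Let $H(\xi)$ be the number of opening points minus the number of closing points among $1,\dots,\xi$. Then
\[
H(\xi)=h_i+|\xi-t_i|\quad\text{for }D_{i-1}\le\xi\le D_i,
\]
where $t_i:=D_{i-1}+c_i$ and $h_i:=t_i-2(c_1+\dots+c_i)$. By the usual rule for matching brackets, points $x<y$ are paired exactly when $H(x-1)=H(y)<H(\xi)$ for all $x\le\xi<y$. Hence, for $x$ in the $i$-th block and $y$ in the $j$-th block with $i<j$, we have $\pi(x)=y$ if and only if
\begin{equation}\label{eq:pi}
x>t_i,\qquad y\le t_j,\qquad h_i+x-1-t_i\,=\,h_j+t_j-y\,<\,\min_{i<k<j}h_k ,
\end{equation}
with $\min\varnothing=+\infty$. The numbers $d_i,D_i,t_i,h_i$ are linear functions of $\m(\Gamma)$ with integer coefficients. So $\m(\Gamma)$ determines the labels, $\sigma$ and $\pi$, and therefore the words of all loops of~$\Gamma$.

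(iii) Admissible cyclic words are cyclically reduced. Thus $d$ is the least total length of closed paths representing the loops of $\Gamma$ in the graph dual to the cuts, which is a bouquet of $n$ circles. The complexity $|\Gamma|$ is the same quantity for the graph dual to the triangulation. Both graphs are deformation retracts of $\Sigma$, and the resulting homotopy equivalences between them can be taken to send edges to edge paths of bounded length. So $|\Gamma|$ and $d$ are comparable. Finally, $d\le|\m(\Gamma)|\le(n+1)d$.
\end{proof}

\subsection{Counting subwords}
Put $T:=\pi\circ\sigma$, and let $\omega(x)$ be the infinite admissible word formed by the labels of $x,Tx,T^2x,\dots$. It is the word read along the loop through $x$, starting with the step across the cut at~$x$. A loop with $l$ crossings gives two cycles of $T$ of length $l$, one for each orientation. For a finite word $w$, let $N_w(\Gamma)$ be the number of points $x$ such that $\omega(x)$ begins with~$w$.

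\begin{lemma}\label{lem:words}
There is $C=C(n)$ such that, for all $\Gamma,\Delta\in\Lam$ and every admissible word $w$ of length $k\ge1$,
\[
|N_w(\Delta)-N_w(\Gamma)|\le Ck\,|\m(\Delta)-\m(\Gamma)| .
\]
\end{lemma}

\begin{proof}
Write $\m=\m(\Gamma)$, and let $\alpha,\alpha'$ be letters of different indices. The condition that an integer $x$ is a point with label $\alpha$ is a pair of inequalities of the form $\pm x\le L(\m)$, one of each sign. If $x$ and $y$ have labels $\alpha$ and $\alpha'$, then by \eqref{eq:sigma} and \eqref{eq:pi} the condition $Tx=y$ amounts to one equation $y=x+L(\m)$ and several inequalities $\pm x\le L(\m)$. Here the various $L$ are affine functions with integer coefficients, determined by $n,\alpha,\alpha'$ alone. In particular, they come from a finite list.

Now impose the labels prescribed by $w$ on $x,Tx,\dots,T^{k-1}x$, and use the equations to eliminate all these points but~$x$. We find that $\omega(x)$ begins with $w$ if and only if $x$ solves a finite system of inequalities $L^-_i(\m)\le x\le L^+_j(\m)$. The functions $L^-_i,L^+_j$ depend only on $n$ and $w$, and each is a signed sum of at most $k$ functions from the list. Therefore
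\[
N_w(\Gamma)=\max\bigl\{0,\ 1+\min\nolimits_jL_j^+(\m)-\max\nolimits_iL_i^-(\m)\bigr\},
\]
which is a $Ck$-Lipschitz function of~$\m$.
\end{proof}

\section{Estimate of ratios of bracelet functions}\label{sec:ratio}

If $\Gamma\in\Lam$ consists of pairwise non-homotopic loops $\gamma_j$ taken with multiplicities $k_j\ge1$, its \emph{bracelet function} is
\[
b_\Gamma(\rho):=\prod\nolimits_j\Tr\bigl(\rho(\gamma_j)^{k_j}\bigr),\qquad b_\varnothing:=1 .
\]
For $\zeta=(s_1,\dots,s_n,u_1,\dots,u_n)\in\C^{2n}$, define $\rho_\zeta\in\Xu$ by
\[
\rho_\zeta(a_i):=\Id+s_i\begin{pmatrix}z_i&-z_i^2\\1&-z_i\end{pmatrix},\qquad z_i:=u_1u_2\cdots u_i .
\]
The multi-index $\m(\Gamma)$ was chosen so that $\zeta^{\m(\Gamma)}=\prod_is_i^{d_i}z_i^{c_i}$. Put $r_0:=4n$, and let $\mathbb U$ be the set of those $\zeta$ whose coordinates all have modulus at least~$r_0$. This section proves the following analogue of~\eqref{eq:toy}.

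\begin{prop}\label{prop:ratio}
There is $M=M(n)\ge1$ such that, for all $\Gamma,\Delta\in\Lam$ and $\zeta\in\mathbb U$, one has $b_\Gamma(\rho_\zeta)\ne0$ and
\begin{equation}\label{eq:ratio}
\left|\frac{b_\Delta(\rho_\zeta)}{b_\Gamma(\rho_\zeta)}\right|\le M^{|\bk|}\,|\zeta^{\bk}|,\qquad\text{where }\ \bk:=\m(\Delta)-\m(\Gamma).
\end{equation}
\end{prop}

We fix $\zeta\in\mathbb U$ until the end of the section. No constant below depends on it.

\subsection{Contracting M\"obius maps}
We begin with the classical ping-pong construction. A letter $\alpha=a_i^{\pm1}$ acts by
\begin{equation}\label{eq:action}
\rho_\zeta(\alpha)\binom z1=J_\alpha(z)\binom{g_\alpha(z)}1,\qquad
J_\alpha(z):=1\pm s_i(z-z_i),\quad g_\alpha(z):=z_i+\frac{z-z_i}{J_\alpha(z)},
\end{equation}
and $g_\alpha'=J_\alpha^{-2}$. Let $B_j$ be the closed disc of radius $1$ centred at~$z_j$. Take $z\in B_j$ with $j\ne i$, and write $z_*:=z_{\max(i,j)}$. Each of the numbers $z-z_i$ and $J_\alpha(z)/s_i$ differs from $z_*$ or from $-z_*$ by at most $|z_{\min(i,j)}|+2\le\frac12|z_*|$. Hence
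\begin{equation}\label{eq:J}
|z-z_i|\le2|z_*|,\qquad \tfrac12|s_iz_*|\le|J_\alpha(z)|\le2|s_iz_*| .
\end{equation}
It follows that, on $B_j$,
\begin{equation}\label{eq:contract}
|g_\alpha-z_i|\le4/|s_i|\le1,\qquad |J_\alpha|\ge r_0,\qquad |g_\alpha'|\le r_0^{-1},\qquad |J_\alpha'/J_\alpha|\le1 .
\end{equation}
In particular, $g_\alpha$ is a contraction from $B_j$ into~$B_i$.

Let $\omega=\omega_0\omega_1\dots$ be an infinite admissible word with indices $i_0,i_1,\dots$, and let $\theta\omega:=\omega_1\omega_2\dots$ be its shift. The compact sets $g_{\omega_0}\circ\dots\circ g_{\omega_{k-1}}(B_{i_k})$, $k\ge0$, are nested and have diameters at most $2r_0^{-k}$. They shrink to a point $z(\omega)\in B_{i_0}$, and $z(\omega)=g_{\omega_0}(z(\theta\omega))$. Define
\[
J(\omega):=J_{\omega_0}(z(\theta\omega)),\qquad
\phi(\omega):=\log\left|\frac{J(\omega)}{s_{i_0}z_{\max(i_0,i_1)}}\right| .
\]
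By \eqref{eq:J} we have $|\phi|\le\log2$. Moreover,
\begin{equation}\label{eq:holder}
|\phi(\omega)-\phi(\omega')|\le2r_0^{\,2-k}\qquad\text{if $\omega$ and $\omega'$ share their first $k$ letters.}
\end{equation}
For $k\le1$ this is trivial. For $k\ge2$, both $z(\theta\omega)$ and $z(\theta\omega')$ lie in $g_{\omega_1}\circ\dots\circ g_{\omega_{k-2}}(B_{i_{k-1}})$. This is a subset of $B_{i_1}$ of diameter at most $2r_0^{\,2-k}$, and $\log|J_{\omega_0}|$ is $1$-Lipschitz on $B_{i_1}$ by~\eqref{eq:contract}.

\subsection{Bracelet functions via subword counts}

\begin{proof}[Proof of Proposition~\ref{prop:ratio}]
Let an oriented loop $\gamma$ of $\Gamma$ spell a cyclic word of length $l$, and let $\omega$ be the infinite repetition of this word. By \eqref{eq:action}, the vector $\binom{z(\omega)}1$ is an eigenvector of $\rho_\zeta(\omega_0\cdots\omega_{l-1})$ with eigenvalue
\[
\mu_\gamma=J(\omega)J(\theta\omega)\cdots J(\theta^{l-1}\omega),\qquad|\mu_\gamma|\ge r_0^{\,l}.
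\]
The other eigenvalue is $\mu_\gamma^{-1}$, so $\mu_\gamma$ does not depend on the orientation of $\gamma$, and
\[
b_\Gamma(\rho_\zeta)=\prod\nolimits_j\mu_{\gamma_j}^{k_j}\bigl(1+\mu_{\gamma_j}^{-2k_j}\bigr)\ne0 .
\]
Each loop gives two cycles of $T$, so $\prod_{x=1}^{2d}J(\omega(x))=\prod_j\mu_{\gamma_j}^{2k_j}$. The product over $x$ of the denominators in $\phi(\omega(x))$ equals $\prod_is_i^{2d_i}z_i^{2c_i}=\zeta^{2\m(\Gamma)}$. Indeed, the $i$-th block has $2d_i$ points, every arc occurs twice as the arc from $\sigma(x)$ to $Tx$, and $\max(i_0,i_1)$ is the number of the block containing its closing end. Therefore
\begin{equation}\label{eq:log-b}
\log\left|\frac{b_\Gamma(\rho_\zeta)}{\zeta^{\m(\Gamma)}}\right|
=\frac12\,\Phi(\Gamma)+\sum_j\log\bigl|1+\mu_{\gamma_j}^{-2k_j}\bigr|,\qquad
\Phi(\Gamma):=\sum_{x=1}^{2d}\phi(\omega(x)).
\end{equation}
The loops $\gamma_j$ spell distinct words, and there are at most $(2n)^l$ words of length~$l$. Hence the sum over $j$ has modulus at most $2\sum_{l\ge1}(2n)^lr_0^{-l}=2$.

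It remains to compare $\Phi(\Gamma)$ with $\Phi(\Delta)$. For an admissible word $w$ of length $k\ge1$, let $S_w$ be the supremum of $\phi$ over the infinite admissible words beginning with $w$, and put $S_\varnothing:=0$. Let $\phi_w:=S_w-S_{w^-}$, where $w^-$ is $w$ without its last letter. By \eqref{eq:holder} and the bound $|\phi|\le\log 2$,
\[
|\phi_w|\le2r_0^{\,3-k}\qquad\text{and}\qquad\phi(\omega)=\sum\nolimits_{k\ge1}\phi_{\omega_0\dots\omega_{k-1}} .
\]
Summing over $x$ gives $\Phi(\Gamma)=\sum_wN_w(\Gamma)\phi_w$, where the numbers $\phi_w$ do not depend on~$\Gamma$. Lemma~\ref{lem:words} now yields
\[
|\Phi(\Delta)-\Phi(\Gamma)|\ \le\ \sum\nolimits_{k\ge1}(2n)^k\cdot Ck|\bk|\cdot2r_0^{\,3-k}\ =\ 4Cr_0^3\,|\bk| .
\]
Thus the values of \eqref{eq:log-b} at $\Delta$ and at $\Gamma$ differ by at most $2Cr_0^3|\bk|+4$. If $\Delta\ne\Gamma$, then $|\bk|\ge1$ by Lemma~\ref{lem:coding}(ii), and \eqref{eq:ratio} follows with $M:=\exp(2Cr_0^3+4)$. If $\Delta=\Gamma$, it is trivial.
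\end{proof}

\section{Proof of the main result}\label{sec:proof}

We first prove \eqref{eq:main} for finite sums, then show that finite sums are dense, and finally pass to the limit. For a family $p=(p_\Gamma)_{\Gamma\in\Lam}$ we write $\|p\|_R:=\sum_\Gamma|p_\Gamma|R^{|\Gamma|}$. This quantity increases with $R$, so it suffices to treat $R\ge1$ and to take $K_R:=K_1$ for $R<1$.

\subsection{Cauchy estimate for finite sums}
Given $R\ge1$, set
\[
Q:=8nMr_0(2R)^\kappa,\qquad K_R:=\{\rho_\zeta:\ |\zeta_1|=\dots=|\zeta_{2n}|=MQ\}.
\]

\begin{prop}\label{prop:finite}
If $p$ has finite support and $f=\sum_\Gamma p_\Gamma f_\Gamma$, then $\|p\|_R\le2\|f\|_{L^\infty(K_R)}$.
\end{prop}

\begin{proof}
We will twice use the injectivity of $\m$ together with the bound
\begin{equation}\label{eq:geom}
\sum\nolimits_{\bk\in\Z_{\ge0}^{2n}}(8n)^{-|\bk|}=\bigl(1-\tfrac1{8n}\bigr)^{-2n}\le\tfrac43 .
\end{equation}

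For $A\in\SL$ one has $\Tr A^{k+1}=\Tr A\cdot\Tr A^k-\Tr A^{k-1}$. So, for $k\ge1$, $\Tr A^k$ is a monic polynomial of degree $k$ in $\Tr A$, and the moduli of its coefficients add up to at most~$2^k$. Multiplying out gives
\[
b_\Delta=\sum\nolimits_{\Gamma\subset\Delta}\beta_{\Delta\Gamma}f_\Gamma,\qquad
\beta_{\Delta\Delta}=1,\qquad\sum\nolimits_\Gamma|\beta_{\Delta\Gamma}|\le2^{|\Delta|},
\]
where $\Gamma\subset\Delta$ means that $\Gamma$ is obtained from $\Delta$ by deleting loops. As the matrix $\beta$ is unitriangular, there is a finitely supported family $q$ with $p_\Gamma=\sum_\Delta q_\Delta\beta_{\Delta\Gamma}$. Then $f=\sum_\Delta q_\Delta b_\Delta$. Since $(2R)^\kappa\le Q/(8n)$, Lemma~\ref{lem:coding}(iii) and \eqref{eq:geom} give
\begin{equation}\label{eq:p-by-q}
\|p\|_R\ \le\ \sum\nolimits_\Delta|q_\Delta|(2R)^{|\Delta|}\ \le\ \tfrac43\max\nolimits_\Delta|q_\Delta|\,Q^{|\m(\Delta)|}.
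\end{equation}
From now on, let $\Gamma$ be a lamination at which this maximum is attained.

View $f$ and the $b_\Delta$ as polynomials in $\zeta$. The ratios $b_\Delta/b_\Gamma$ are holomorphic near~$\mathbb U$. By Cauchy's theorem in each variable, their mean values $\langle b_\Delta/b_\Gamma\rangle$ over the torus $|\zeta_1|=r_1,\dots,|\zeta_{2n}|=r_{2n}$ do not depend on the radii $r_1,\dots,r_{2n}\ge r_0$. We apply \eqref{eq:ratio}, with $\bk=\m(\Delta)-\m(\Gamma)$, for three choices of the radii.

If some coordinate $k_j$ of $\bk$ is negative, we let $r_j\to\infty$ and get $\langle b_\Delta/b_\Gamma\rangle=0$.

If $\bk\in\Z_{\ge0}^{2n}$, we take all radii equal to $r_0$ and get $|\langle b_\Delta/b_\Gamma\rangle|\le(Mr_0)^{|\bk|}$. In this case the choice of $\Gamma$ also gives $|q_\Delta|\le Q^{-|\bk|}|q_\Gamma|$. Since $Mr_0\le Q/(8n)$, it follows from \eqref{eq:geom} that
\[
|\langle f/b_\Gamma\rangle-q_\Gamma|\ \le\ \sum\nolimits_{\Delta\ne\Gamma}|q_\Delta|\,|\langle b_\Delta/b_\Gamma\rangle|\ \le\ \tfrac13|q_\Gamma| .
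\]

Finally, we take all radii equal to $MQ$. On this torus, \eqref{eq:ratio} with $\Delta=\varnothing$ reads $|1/b_\Gamma|\le Q^{-|\m(\Gamma)|}$. Hence
\[
\tfrac23|q_\Gamma|\ \le\ |\langle f/b_\Gamma\rangle|\ \le\ Q^{-|\m(\Gamma)|}\,\|f\|_{L^\infty(K_R)} .
\]
Together with \eqref{eq:p-by-q}, this proves the claim.
\end{proof}

\subsection{Density of finite sums}
The next lemma is purely qualitative. It relies on the first fundamental theorem of invariant theory~\cite[Theorem~2.6.A]{Weyl}: \emph{an $\SL$-invariant polynomial in vectors $v_1,\dots,v_n\in\C^2$ is a polynomial in the determinants $v_i\wedge v_j$.}

\begin{lemma}\label{lem:density}
Every invariant entire function $f$ on $\Xu$ is a limit, uniform on compact sets, of finite linear combinations of the functions $f_\Gamma$, $\Gamma\in\Lam$.
\end{lemma}

\begin{proof}
For $v\in\C^2$, let $E_v$ be the operator $u\mapsto(v\wedge u)\,v$. These operators are exactly the nilpotent $2\times2$ matrices. They satisfy $\|E_v\|=|v|^2$, $E_{-v}=E_v$, and $E_{Av}=AE_vA^{-1}$ for $A\in\SL$. Thus the formula $\rho(a_i)=\Id+E_{v_i}$ defines a proper equivariant polynomial map from $(\C^2)^n$ onto~$\Xu$. Let $F$ be the pullback of $f$ under this map.

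The variety $\Xu$ is a product of $n$ quadratic cones, each smooth away from its vertex~$\Id$. So $F$ is holomorphic where all $v_i\ne0$. It is continuous everywhere, hence entire by Riemann's removable singularity theorem. Its Taylor series, grouped into homogeneous polynomials, converges uniformly on compact sets. Since the map above is proper and onto, it is enough to show that each of these polynomials is the pullback of a finite combination of the~$f_\Gamma$.

Such a polynomial inherits from $F$ the invariance under $\SL$ and under each sign change $v_i\mapsto-v_i$. It is therefore a combination of products of determinants $v_i\wedge v_j$. After averaging over the sign changes, only the products containing each $v_i$ an even number of times remain. A multigraph with even degrees splits into cycles, so each of these products is, up to sign, a product of expressions
\[
(v_{i_1}\wedge v_{i_2})(v_{i_2}\wedge v_{i_3})\cdots(v_{i_l}\wedge v_{i_1})
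=\Tr\bigl(E_{v_{i_1}}\cdots E_{v_{i_l}}\bigr).
\]
Substituting $E_{v_i}=\rho(a_i)-\Id$, we obtain a finite combination of products of traces $\Tr\rho(\gamma)$ along closed curves $\gamma$ in~$\Sigma$.

We conclude by the usual resolution of crossings (cf.~\cite{Bullock}). Draw the curves of one such product in general position. At any crossing, the identity $\Tr A\,\Tr B=\Tr(AB)+\Tr(AB^{-1})$ writes the product as a signed sum of the products for the two smoothings, each of which has one crossing fewer. By induction we reach families of disjoint simple loops. In such a family, every loop enclosing at most one puncture contributes the factor $2$, and the other loops form an element of~$\Lam$.
\end{proof}

\subsection{Expansions of entire functions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:coding}, the number of $\Gamma\in\Lam$ with $|\Gamma|\le k$ is bounded by a polynomial in~$k$. So the decay condition in the theorem holds if and only if $\|p\|_R<\infty$ for all~$R$.

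Let $K\subset\Xu$ be compact, and let $C_K\ge1$ bound the norms of the matrices $\rho(a_i^{\pm1})$ on~$K$. The words of $\Gamma$ have total length $d\le\kappa|\Gamma|$, so
\begin{equation}\label{eq:upper}
\|f_\Gamma\|_{L^\infty(K)}\le R_K^{|\Gamma|},\qquad R_K:=(2C_K)^\kappa .
\end{equation}
Hence, if all the norms $\|p\|_R$ are finite, the series $\sum_\Gamma p_\Gamma f_\Gamma$ converges absolutely and uniformly on compact sets. Applying Proposition~\ref{prop:finite} to its partial sums and passing to the limit gives~\eqref{eq:main}. In particular, the sum of the series vanishes identically only if $p=0$, which proves uniqueness.

For existence, take finite sums $f^{(k)}=\sum_\Gamma p^{(k)}_\Gamma f_\Gamma$ converging to $f$ as in Lemma~\ref{lem:density}. By Proposition~\ref{prop:finite},
\[
\|p^{(k)}-p^{(l)}\|_R\le2\,\|f^{(k)}-f^{(l)}\|_{L^\infty(K_R)}\to0\qquad\text{as }k,l\to\infty .
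\]
So the families $p^{(k)}$ converge to a single family $p$ in every norm $\|\cdot\|_R$. By \eqref{eq:upper}, the functions $f^{(k)}$ then converge to $\sum_\Gamma p_\Gamma f_\Gamma$, and \eqref{eq:expansion} follows.
\end{proof}

\begin{rem}\label{rem:local}
The same proof applies to functions defined on a bounded set. Take a compact set $K\supset K_1$, a number $R\ge R_K$, and $\varrho$ so large that $W:=\{\rho\in\Xu:\max_i\|\rho(a_i)-\Id\|<\varrho\}$ contains $K\cup K_R$. Let $f$ be invariant and holomorphic, in the same sense as before, on $W$ only. Its pullback $F$ is holomorphic on a product of balls, where its homogeneous expansion converges locally uniformly. The terms of the expansion are invariant because the germ of $F$ at the origin is. Thus Lemma~\ref{lem:density} holds on $W$, and we obtain a family $p$ satisfying \eqref{eq:main} for this $R$, such that \eqref{eq:expansion} holds on~$K$. By Proposition~\ref{prop:finite} with $R=1$, it is the only family with $\|p\|_R<\infty$ that represents $f$ on~$K$. The local statement in~\cite[Theorem~5.11]{BC} is of this type. It also gives a linear relation between the radii of the two sets, measured in other coordinates, which we do not track here.
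\end{rem}

\end{document}
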